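\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\si}{\sigma}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\size}{\operatorname{d}}
\newcommand{\tspt}{t_{\si,\tau}^{\pi}}
\newcommand{\cspt}{\mathbf{c}_{\lambda(\si),\lambda(\tau)}^{\lambda(\pi)}}

\title[A short proof that TFPLs give LR coefficients]{A short proof that
Fully Packed Loops in a triangle give Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadeau showed that Fully Packed Loop configurations in a triangle are counted
by a Littlewood--Richardson coefficient when the degree of the bottom boundary
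is the sum of the degrees of the other two. We give a short proof. Its main
step is a double count of missing vertical edges, in which each vertex is
weighted by the number of paths that enclose it.
\end{abstract}

\maketitle

\section*{Introduction}

Fully Packed Loop configurations in a triangle (TFPLs) come from the
enumeration of Fully Packed Loops on a square grid whose link pattern has many
nested arches~\cite{CKLN,Thapper,Nad1}. The boundary of a TFPL consists of
three Dyck words $\si,\tau,\pi$, each of which encodes a partition. Our subject
is the following theorem of Nadeau~\cite{Nad2}, which was conjectured
independently by Zinn-Justin~\cite{ZJ} (Theorem~\ref{th:main} below):
\smallskip

\emph{When $|\lambda(\si)|+|\lambda(\tau)|=|\lambda(\pi)|$, there are exactly
$\cspt$ TFPLs with boundary $\si,\tau,\pi$, where $\cspt$ is the
Littlewood--Richardson coefficient.}
\smallskip

We know of two proofs. Both use a local rule, found by Nadeau, that turns a
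Knutson--Tao puzzle into a TFPL, and in both the difficulty is to show that
every TFPL is reached. Nadeau compares leading coefficients in a polynomial
formula for Fully Packed Loops on the square. This rests on Wieland gyration,
on the decomposition of the square from~\cite{CKLN,Thapper}, and on identities
for Schur functions. Fischer and Nadeau~\cite{FN} gave a direct proof, which
also covers oriented configurations and words that are not Dyck words. They
split an oriented TFPL into two perfect matchings and encode each matching by
nonintersecting lattice paths. By analysing how the two families of paths meet,
they express $|\lambda(\pi)|-|\lambda(\si)|-|\lambda(\tau)|$ as the number of
occurrences of eight local patterns.

We keep Nadeau's rule, and we follow Fischer and Nadeau in writing this
difference as a sum of nonnegative terms. What is new is the way to get such a
sum. It comes from the TFPL itself, with no auxiliary configurations: we add up
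a weight over the vertices, with checkerboard signs, in two different orders.
When the weight is the ordinate, the result involves only $\si$ and $\tau$.
When the weight is the nesting depth, which is the familiar height function of
loop models, the result involves only $\pi$. Subtracting one from the other
gives the formula. Apart from the Jordan curve theorem, the only result we
quote is the puzzle rule for Littlewood--Richardson coefficients, which both
earlier proofs also quote.

Section~\ref{sec:prelim} contains the definitions and the statement.
Section~\ref{sec:ingredients} introduces depth, recalls puzzles, and carries
out the double count. The theorem is deduced in Section~\ref{sec:bij}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words, link patterns and partitions}

Fix $n\geq1$. Let $\Dn$ be the set of \emph{Dyck words}: words with $n$ letters
$0$ and $n$ letters $1$ in which no prefix has more $1$s than $0$s. A
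\emph{link pattern} is a noncrossing perfect matching of $\{1,\ldots,2n\}$.
Writing $0$ at the smaller and $1$ at the larger element of each pair
identifies link patterns with Dyck words.

For $\si\in\Dn$, the partition $\lambda(\si)$ has one part for each $0$ of
$\si$, equal to the number of $1$s on its left. The \emph{degree}
$\size(\si)=|\lambda(\si)|$ thus counts the pairs $i<j$ with $\si_i=1$ and
$\si_j=0$.

\subsection{Loops in a triangle}

Let $\Delta$ be the solid triangle with corners $(-1,-\frac12)$,
$(4n-1,-\frac12)$ and $(2n-1,2n-\frac12)$. A \emph{vertex} is an integer point
of $\Delta$, that is, a point $(x,y)\in\mathbb{Z}^2$ with $0\leq y\leq x$ and
$x+y\leq 4n-2$. It is \emph{even} or \emph{odd} as $x+y$ is. For
$1\leq i\leq 2n$ we name the even vertices
\[
L_i=(i-1,i-1),\qquad R_i=(2n-2+i,2n-i),\qquad B_i=(2i-2,0).
\]
The \emph{legs} are the segments of length $\frac12$ going west from each
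$L_i$, east from each $R_i$, and south from each $B_i$. They end on the
boundary of $\Delta$. An \emph{edge} is a leg or a unit segment between two
vertices.

\begin{defi}[TFPLs]
\label{defi:tfpl}
A \emph{TFPL with boundary} $\si,\tau,\pi\in\Dn$ is a set $f$ of edges such
that:
\begin{enumerate}[(i)]
\item every vertex lies on exactly two edges of $f$;
\item $f$ contains all south legs, the west leg at $L_i$ exactly when
$\si_i=1$, and the east leg at $R_i$ exactly when $\tau_i=0$;
\item $f$ contains the edge east of each $L_i$ and the edge west of each $R_i$;
\item $f$ connects its west legs to its east legs, and connects the south legs
at $B_i$ and $B_j$ for each pair $\{i,j\}$ of $\pi$.
\end{enumerate}
The number of these TFPLs is written $\tspt$.
\end{defi}

Figure~\ref{fig:example} shows an example. In~\cite{Nad2} the west and east
legs are not drawn. Instead, the edge below $L_i$ is present exactly when
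$\si_i=0$, and the edge below $R_i$ exactly when $\tau_i=1$. By (i) and (iii)
this is the same condition, since $L_i$ and $R_i$ have no edge going north.

Any set $f$ of edges satisfying (i) falls into disjoint simple curves, called
\emph{paths}. A path is \emph{open} if it ends in two legs, and \emph{closed}
otherwise. We always number the legs of $f$ counterclockwise from the top
corner of $\Delta$, so that the open paths define a link pattern. Given (ii),
condition (iv) says precisely that \emph{this link pattern is $0^n\pi1^n$}. A
TFPL therefore has $n$ \emph{left-right paths} and $n$ \emph{bottom paths}.

\begin{thm}[Nadeau~\cite{Nad2}]
\label{th:main}
For all $\si,\tau,\pi\in\Dn$ with $\size(\si)+\size(\tau)=\size(\pi)$,
\[
\tspt=\cspt.
\]
\end{thm}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[x=.68cm,y=.95cm,>=stealth,
  lab/.style={fill=white,inner sep=1pt,font=\small}]
\draw[gray] (-1,-.5)--(7,-.5)--(3,3.5)--cycle;
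\draw[very thick,->] (2.5,3)--(3.5,3);
\draw[very thick,->] (.5,1)--(2,1)--(2,2)--(4.5,2);
\draw[very thick,->] (0,-.5)--(0,0)--(2,0)--(2,-.5);
\draw[very thick,->] (4,-.5)--(4,0)--(3,0)--(3,1)--(5,1)--(5,0)--(6,0)--(6,-.5);
\draw[thick,dotted] (1,0)--(1,1) (4,1)--(4,2) (3,2)--(3,3);
\foreach \x/\y in {0/0,2/0,4/0,6/0,1/1,3/1,5/1,2/2,4/2,3/3}
  {\fill (\x,\y) circle (2pt);}
\foreach \x/\y in {1/0,3/0,5/0,2/1,4/1,3/2}
  {\draw[fill=white] (\x,\y) circle (2pt);}
\begin{scope}[shift={(9,0)}]
\foreach \x/\y in {0/0,2/0,4/0,6/0,1/1,3/1,5/1,2/2,4/2,3/3}
  {\draw[gray] (\x-1,\y-.5)--(\x+1,\y-.5)--(\x,\y+.5)--cycle;}
\foreach \x/\y/\w/\s/\e in {0/0/0/0/0,2/0/1/1/1,4/0/2/0/1,6/0/1/1/1,%
  1/1/1/2/0,3/1/0/0/0,5/1/1/1/1,2/2/0/0/0,4/2/1/2/0,3/3/1/2/0}
  {\node[lab] at (\x-.5,\y) {\w};
   \node[lab] at (\x,\y-.5) {\s};
   \node[lab] at (\x+.5,\y) {\e};}
\end{scope}
\end{tikzpicture}
\caption{Left: a TFPL with $\si=\pi=0101$ and $\tau=0011$, canonically
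oriented. Even vertices are black, the three gaps are dotted, and the paths
have depths $0,1,2,2$. Right: the corresponding puzzle.}
\label{fig:example}
\end{figure}

\section{Tools for the proof}
\label{sec:ingredients}

\subsection{Depth and gaps}
\label{sub:depth}

Let $f$ satisfy (i). Removing one path of $f$ from $\Delta$ leaves two
components. The one containing the top corner is the \emph{outside} of the
path, and the other is its \emph{inside}. The \emph{canonical orientation} of
$f$, used also in~\cite{Nad1,Nad2}, directs each path so that its inside is on
its right. An open path then runs from its smaller leg to its larger leg.

The \emph{depth} $h(v)$ of a vertex $v$ is the number of paths that have $v$ in
their inside. Since paths are disjoint, all vertices of a path $p$ have the
same depth, which we write $h(p)$.

For an odd vertex $u$, put $u^+=u+(0,1)$. The map $u\mapsto u^+$ is a bijection
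from the $\binom{2n}{2}$ odd vertices to the even vertices other than the
$B_i$. The edges $uu^+$ are the \emph{odd vertical edges}. The other vertical
unit edges have an even lower end, and are the \emph{even vertical edges}.

\begin{defi}[Gaps]
A \emph{gap} of $f$ is an odd vertical edge $g=uu^+$ that is not in $f$. Its
\emph{drop} is $\delta(g)=h(u)-h(u^+)$.
\end{defi}

A directed path \emph{crosses a vertex westward} if it enters the vertex from
the east and leaves it to the west.

\begin{lemma}
\label{lem:drop}
Every gap $g$ has $\delta(g)\leq1$. If $\delta(g)=1$, then neither end of $g$
is crossed westward in the canonical orientation.
\end{lemma}

\begin{proof}
Let $g=uu^+$, and let $p$ and $p^+$ be the paths through $u$ and $u^+$. If
$p=p^+$ then $\delta(g)=0$, so assume $p\neq p^+$. No other path meets $g$, so
no other path contributes to $\delta(g)$. The path $p^+$ contributes $1$ if $g$
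runs inside it, and $0$ otherwise. The path $p$ contributes $-1$ if $g$ runs
inside it, and $0$ otherwise. Hence $\delta(g)\leq1$. In case of equality, the
points just below $u^+$ are inside $p^+$, and the points just above $u$ are
outside $p$. But a path that crosses a vertex westward has its inside just
above that vertex and its outside just below.
\end{proof}

\subsection{The puzzle rule}
\label{sub:puzzles}

The Littlewood--Richardson coefficients are defined by the expansion
$s_\mu s_\nu=\sum_\lambda\mathbf{c}_{\mu,\nu}^\lambda s_\lambda$ of a product
of Schur functions. To describe them, cut $\Delta$ into $(2n)^2$ congruent
\emph{small triangles} by lines parallel to its sides.

\begin{defi}[Puzzles]
A \emph{puzzle} gives a label $0$, $1$ or $2$ to each side in this subdivision,
so that every small triangle reads $000$, $111$, $012$, $120$ or $201$
counterclockwise. It has \emph{boundary} $\si,\tau,\pi$ if the left, right and
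bottom sides of $\Delta$, each read from left to right, spell $\si$, $\tau$ and
$\pi$.
\end{defi}

Erasing the sides labeled $2$ and rescaling vertically gives the usual picture,
with equilateral triangles and rhombi.

\begin{thm}[Knutson--Tao--Woodward~\cite{KTW}, Knutson--Tao~\cite{KT}]
\label{th:KT}
For all $\si,\tau,\pi\in\Dn$, there are $\cspt$ puzzles with boundary
$\si,\tau,\pi$.
\end{thm}

\subsection{A double count}
\label{sub:count}

The next proposition is the main step of the proof.

\begin{prop}
\label{prop:count}
Let $f$ be a TFPL with any boundary $\si,\tau,\pi\in\Dn$. Let $G$ be its set of
gaps and $m$ its number of even vertical edges. Then
\begin{align}
m+|G|&=n^2-\size(\si)-\size(\tau),\label{eq:sides}\\
\sum_{g\in G}\delta(g)&=n^2-\size(\pi),\label{eq:bottom}
\end{align}
and therefore
\begin{equation}
\label{eq:excess}
\size(\pi)-\size(\si)-\size(\tau)=m+\sum_{g\in G}\bigl(1-\delta(g)\bigr).
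\end{equation}
\end{prop}

\begin{proof}
For a function $\varphi$ on the vertices, let
$S(\varphi)=\sum_{v\text{ even}}\varphi(v)-\sum_{u\text{ odd}}\varphi(u)$.
Pairing each $u$ with $u^+$ gives
\begin{equation}
\label{eq:pairs}
S(\varphi)=\sum_{i=1}^{2n}\varphi(B_i)
+\sum_{u\text{ odd}}\bigl(\varphi(u^+)-\varphi(u)\bigr).
\end{equation}
For two choices of $\varphi$, we compare this with the same sum taken along
$f$.
\smallskip

\emph{The ordinate.} Put $M=\binom{2n}{2}=2\binom n2+n^2$. By~\eqref{eq:pairs},
$S(y)=M$. By (i), we also obtain $2S(y)$ by adding, over the edges of $f$, the
signed ordinates of their vertices. A horizontal unit edge contributes $0$.
Each of the $M-|G|$ odd vertical edges contributes $1$, and each of the $m$
even ones contributes $-1$. A leg contributes the ordinate of its vertex. Thus
\[
2M=M-|G|-m+\sum_{i:\,\si_i=1}(i-1)+\sum_{i:\,\tau_i=0}(2n-i).
\]
The first sum counts the pairs of positions in $\si$ that read $11$ or $01$, so
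it equals $\binom n2+n^2-\size(\si)$. The second counts the pairs in $\tau$
that read $00$ or $01$, so it equals $\binom n2+n^2-\size(\tau)$. Their total
is $M+n^2-\size(\si)-\size(\tau)$, which gives~\eqref{eq:sides}.
\smallskip

\emph{The depth.} Each bottom path contains two of the $B_i$, and $h(u)=h(u^+)$
unless $uu^+$ is a gap. So~\eqref{eq:pairs} reads
\[
S(h)=2\sum_{p\text{ bottom}}h(p)-\sum_{g\in G}\delta(g).
\]
Along a path, $h$ is constant and the parities alternate. A closed path
therefore contributes $0$ to $S(h)$. An open path $p$ begins and ends with an
even vertex, so it contributes $h(p)$. Comparing the two values of $S(h)$, we
get
\[
\sum_{g\in G}\delta(g)
=\sum_{p\text{ bottom}}h(p)-\sum_{p\text{ left-right}}h(p).
\]
No open path is inside a closed one, so these depths can be read from the link
pattern $0^n\pi1^n$. The $k$th left-right path from the top has depth $k-1$.
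Let $a_k$ be the number of $1$s before the $k$th $0$ of $\pi$. The bottom path
starting at this $0$ is inside the $n$ left-right paths, and inside the
$k-1-a_k$ bottom paths that have started but not yet ended. The right-hand side
is thus $\sum_{k=1}^n(n-a_k)=n^2-\size(\pi)$, which gives~\eqref{eq:bottom}.
\end{proof}

\section{The bijection}
\label{sec:bij}

\subsection{Definition}
\label{sub:rule}

The rule below is that of~\cite{Nad2}, redrawn so that each small triangle
contains one vertex. An even vertex $(x,y)$ lies in the triangle with corners
$(x\pm1,y-\frac12)$ and $(x,y+\frac12)$. An odd vertex lies in the triangle
with corners $(x\pm1,y+\frac12)$ and $(x,y-\frac12)$. The sides $/$, $-$,
$\backslash$ are west, south and east of an even vertex, and east, north and
west of an odd vertex. In both cases this order is counterclockwise.

Each side is met at its midpoint by one edge. This matches the sides with all
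the edges except the even vertical ones. We let the label of a side prescribe
the state of its edge:
\[
\begin{array}{c|ccc}
\text{side}&\text{label }0&\text{label }1&\text{label }2\\ \hline
/&\text{absent}&\rightarrow&\leftarrow\\
-&\uparrow&\downarrow&\text{absent}\\
\backslash&\rightarrow&\text{absent}&\leftarrow
\end{array}
\]
There are six ways to enter a small triangle by one side and leave it by
another, with the third edge absent. They have the following labels, where SE
means entering from the south and leaving to the east, and so on:
\[
\begin{array}{c|ccccc|c}
\text{labels of }/,\,-,\,\backslash&000&111&012&120&201&222\\ \hline
\text{even vertex}&\text{SE}&\text{WS}&\text{ES}&\text{WE}&\text{SW}&\text{EW}\\
\text{odd vertex}&\text{WN}&\text{NE}&\text{NW}&\text{WE}&\text{EN}&\text{EW}
\end{array}
\]
The first five columns are the labelings allowed in a puzzle, and the last is
the westward crossing. So the rule identifies the puzzles with boundary
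$\si,\tau,\pi$ with the sets $F$ of directed edges such that:
\begin{enumerate}[(a)]
\item every vertex has one incoming and one outgoing edge;
\item there is no even vertical edge, and no vertex is crossed westward;
\item the legs entering $\Delta$ are the west legs at the $L_i$ with $\si_i=1$
and the south legs at the $B_i$ with $\pi_i=0$; the legs leaving $\Delta$ are
the east legs at the $R_i$ with $\tau_i=0$ and the south legs at the $B_i$ with
$\pi_i=1$.
\end{enumerate}
We call such a set $F$ \emph{admissible}.

\begin{thm}
\label{th:bij}
If $\size(\si)+\size(\tau)=\size(\pi)$, then the canonical orientation is a
bijection from the TFPLs with boundary $\si,\tau,\pi$ to the admissible sets.
\end{thm}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:bij}}

Let $f$ be a TFPL with boundary $\si,\tau,\pi$. Its canonical orientation
satisfies (a) by (i), and satisfies (c) by (ii) and (iv). The left side
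of~\eqref{eq:excess} is $0$, and all terms on the right are nonnegative by
Lemma~\ref{lem:drop}. Hence $m=0$ and every gap has drop $1$. A vertex crossed
westward has no vertical edge in $f$. It is therefore not a $B_i$, and so it is
an end of a gap, which Lemma~\ref{lem:drop} excludes. Thus (b) holds.

Conversely, let $F$ be admissible and let $f$ be its underlying set of edges.
We must show that $f$ is a TFPL with boundary $\si,\tau,\pi$ whose canonical
orientation is $F$. Conditions (i) and (ii) follow from (a) and (c).
\smallskip

\emph{Condition} (iii). By (c), the outgoing edge of $L_i$ goes east or south.
For $L_1=B_1$ it goes east, because $\pi_1=0$. If it goes east for $L_i$, with
$i<2n$, then the vertex below $L_{i+1}$ already has its incoming edge, so it
goes east for $L_{i+1}$ too. In the same way, starting from $R_{2n}=B_{2n}$ and
$\pi_{2n}=1$, every $R_i$ is entered from the west.
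\smallskip

\emph{The orientation is canonical.} By (c), a path with a west leg starts
there and ends at a south or east leg. A path with an east leg ends there and
starts at a west or south leg. Either way, it runs from its smaller leg to its
larger leg. For any other path $p$ we look, as in~\cite{Nad2}, at the highest
row it visits. The path enters this row from below, moves along it, and leaves
it downward. As there are no even vertical edges, it enters and leaves at two
distinct even vertices. So it crosses some vertex between them, and by (b) it
does so eastward. The points above this row are outside $p$, so the inside of
$p$ is on its right.
\smallskip

\emph{Condition} (iv). We now know that the entering legs are the smaller ends
of the open paths. By (c), the link pattern of $f$ is then $0^n\pi1^n$.
\smallskip

This proves Theorem~\ref{th:bij}. Admissible sets correspond to puzzles, so
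Theorem~\ref{th:KT} gives $\tspt=\cspt$, which is Theorem~\ref{th:main}. \qed

\subsection{Closing remarks}

Proposition~\ref{prop:count} makes no assumption on the degrees. Together with
Lemma~\ref{lem:drop}, it shows that $\size(\si)+\size(\tau)\leq\size(\pi)$ for
every TFPL. In words: there are at most $n^2-\size(\si)-\size(\tau)$ gaps, and
at least $n^2-\size(\pi)$ are needed to make up the total drop. This inequality
is due to Thapper~\cite{Thapper}, and other proofs are given in~\cite{FN,BFN}.

Condition (b) already appears at the end of~\cite{Nad2}, where it is deduced
from Theorem~\ref{th:main} and a direct proof is asked for. The first direct
proof came from~\cite[Theorem~4.3]{FN}, and Formula~\eqref{eq:excess} takes the
place of that theorem here.

\begin{thebibliography}{9}

\bibitem{BFN}
S.~Beil, I.~Fischer and P.~Nadeau,
\emph{Wieland drift for triangular fully packed loop configurations},
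Electron. J. Combin. \textbf{22} (2015), no.~1, P1.26.

\bibitem{CKLN}
F.~Caselli, C.~Krattenthaler, B.~Lass and P.~Nadeau,
\emph{On the number of fully packed loop configurations with a fixed associated
matching}, Electron. J. Combin. \textbf{11}, no.~2, R16; arXiv:math/0502392.

\bibitem{FN}
I.~Fischer and P.~Nadeau,
\emph{Fully Packed Loops in a triangle: matchings, paths and puzzles},
J. Combin. Theory Ser. A \textbf{130} (2015); arXiv:1209.1262.

\bibitem{KT}
A.~Knutson and T.~Tao,
\emph{Puzzles and (equivariant) cohomology of Grassmannians},
Duke Math. J. \textbf{119} (2003), 221--260.

\bibitem{KTW}
A.~Knutson, T.~Tao and C.~Woodward,
\emph{The honeycomb model of $GL_n(\mathbb{C})$ tensor products II: Puzzles
determine facets of the Littlewood--Richardson cone},
J. Amer. Math. Soc. \textbf{17} (2004), 19--48.

\bibitem{Nad1}
P.~Nadeau, \emph{Fully Packed Loop configurations in a triangle},
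J. Combin. Theory Ser. A \textbf{120} (2013); arXiv:1111.6027.

\bibitem{Nad2}
P.~Nadeau, \emph{Fully Packed Loop configurations in a triangle and
Littlewood--Richardson coefficients},
J. Combin. Theory Ser. A \textbf{120} (2013); arXiv:1112.0202.

\bibitem{Thapper}
J.~Thapper, \emph{Refined counting of fully packed loop configurations},
S\'em. Lothar. Combin. \textbf{56} (2007), B56e.

\bibitem{ZJ}
P.~Zinn-Justin,
\emph{A conjectured formula for Fully Packed Loop configurations in a triangle},
Electron. J. Combin. \textbf{17} (2010), R107.

\end{thebibliography}

\end{document}
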